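\documentclass[a4paper,11pt,reqno]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,graphicx}
\usepackage{tikz-cd}
\usepackage{enumitem}
\setenumerate[1]{label=(\arabic*)}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\fwedge}{\mathbin{\rotatebox[origin=c]{270}{$\gtrdot$}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\hor}{hor}
\DeclareMathOperator{\ver}{ver}

\title{Folding Gray cylinders in the complicial model of $\infty$-categories}
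\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Loubaton's formulas for the Gray tensor product of a
suspension with the directed interval in complicial sets. The comparison map folds a
lax square into a globular cell. Two $4\times4$ arrays of letters show that unfolding
is its inverse.
\end{abstract}

\section*{Introduction}

Verity's complicial sets come with an explicit Gray tensor product, while globular
notions are reached through the suspension $\Sigma$. Loubaton \cite{Lou1} related the
two by computing the Gray cylinder of a suspension. His work on globular
equivalences, dualities and fibrations of complicial sets rests on this computation.

The simplest case is best seen in strict $\omega$-categories. The cylinder of an
arrow is the lax square
\[\begin{tikzcd}
a \arrow[r,"x"] \arrow[d,"f"'] & b \arrow[d,"g"]
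  \arrow[dl,Rightarrow,shorten <=6pt,shorten >=6pt] \\
c \arrow[r,"y"'] & d,
\end{tikzcd}\]
which can also be built by attaching a $2$-globe to the composites $gx$ and $yf$.
In general, the arrows $x$ and $y$ are replaced by copies of $\Sigma X$. The two paths
from $a$ to $d$ become the wedges $\Sigma X\fwedge\Delta[1]$ and
$\Delta[1]\fwedge\Sigma X$, and the composites become the whiskering maps
$\triangledown$ (see \ref{cons:wedge}). We reprove the following result.

\begin{theorem*}[Loubaton]
There is a zigzag of acyclic cofibrations, natural in $X$, between
$\Delta[1]\otimes\Sigma X$ and the colimit of
\begin{equation}\label{eq:left}\tag{L}
\Sigma X\fwedge\Delta[1]\xleftarrow{\triangledown}\Sigma(\{0\}\otimes X)
\hookrightarrow\Sigma(\Delta[1]\otimes X)\hookleftarrow
\Sigma(\{1\}\otimes X)\xrightarrow{\triangledown}\Delta[1]\fwedge\Sigma X,
\end{equation}
and another one between $(\Sigma X)\otimes\Delta[1]$ and the colimit of
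\begin{equation}\label{eq:right}\tag{R}
\Delta[1]\fwedge\Sigma X\xleftarrow{\triangledown}\Sigma(X\otimes\{0\})
\hookrightarrow\Sigma(X\otimes\Delta[1])\hookleftarrow
\Sigma(X\otimes\{1\})\xrightarrow{\triangledown}\Sigma X\fwedge\Delta[1].
\end{equation}
This holds in stratified simplicial sets and in marked simplicial sets.
\end{theorem*}

Formula \eqref{eq:left} is the harder one, because $X$ sits between the two intervals
in $\Delta[1]\otimes X\otimes\Delta[1]$. In \cite[\S2.1]{Lou1}, it is proved by
marking the product of $X$ with two prisms piece by piece, and then attaching cells
and comparing markings with the help of a technical appendix. Formula
\eqref{eq:right} is also \cite[Theorem 2.3.1.1]{Lou2}. Formulas of this kind are
known for Campion's Gray product as well \cite[\S3]{Cam}, \cite[Corollary 2.5.3]{Mas}.
They rely on strict computations such as those of \cite{AM} and on density and pasting
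theorems, and using them here would also require a comparison of the two Gray
products.

Our proof uses only the model structure and the compatibility of $\otimes$ with weak
equivalences and pushouts. A square is \emph{folded} by composing it horizontally with
two connections, which turn $f$ and $g$ around the corners. It is \emph{unfolded} by a
vertical composition. The interchange law shows that these operations are inverse to
each other. This idea is classical for strict double and cubical categories with
connections \cite{BS,BM,ABS}. Related homotopy coherent constructions appear in Ruit's
work on companions \cite{Rui} and in the lax grids of Keidar and Neuhauser \cite{KN}.
The unfolding is the decomposition into three squares that Loubaton already uses.

What we add is a way to carry out this argument in complicial sets. Each composite is
presented by a grid, glued along its border according to an array of letters. The
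grids keep the stratification of the Gray product, and the compatibilities between
them are equalities of arrays. Simplices of $X$ are examined only once, in lemma
\ref{lem:array}.

\subsubsection*{Organisation of the paper}

Section 1 fixes the definitions and states the two theorems that we quote. Section 2
constructs the grids, shows that folding is invertible, and deduces the two formulas.
No result of \cite{Lou1} is used.

\section{The complicial model}

\subsection{Model structure on stratified simplicial sets}

\begin{definition}
A \emph{stratified simplicial set} is a simplicial set with a set of \emph{thin}
simplices of positive dimension, containing the degenerate ones. Morphisms preserve
thin simplices. A morphism is \emph{entire} if it is bijective on simplices. A
subobject is \emph{regular} if it has the induced stratification. All the subobjects
below are regular, so the union of two of them is their pushout over their
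intersection.
\end{definition}

We refer to \cite[\S1.1]{ORV} for the complete lists of complicial horn inclusions,
thinness extensions and saturation extensions. We only need to describe the inner
ones. For $0<k<n$, let $\Delta^k[n]$ be the $n$-simplex in which the faces containing
the vertices $k-1,k,k+1$ are thin. The corresponding \emph{horn inclusion} is the
regular inclusion $\Lambda^k[n]\to\Delta^k[n]$. The corresponding \emph{thinness
extension} is the entire map whose right lifting property is the following rule, where
$\partial_j$ denotes the $j$-th face:
\begin{equation}\label{eq:rule}
\text{for } z:\Delta^k[n]\to K,\quad
\text{if $\partial_{k-1}z$ and $\partial_{k+1}z$ are thin, then so is $\partial_kz$.}
\end{equation}

\begin{theorem}[{\cite{Ver2,OR}; see \cite[\S1.1]{ORV}}]\label{thm:model}
Stratified simplicial sets carry a model structure whose cofibrations are the
monomorphisms and whose fibrant objects are the saturated complicial sets. Complicial
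horn inclusions, thinness extensions and saturation extensions are acyclic
cofibrations.
\end{theorem}

As all objects are cofibrant, the gluing lemma applies: pushouts along monomorphisms
are invariant under weak equivalences of diagrams.

\begin{definition}
A stratified simplicial set is \emph{marked} if it has the right lifting property
against thinness and saturation extensions. These maps are entire, and the small
object argument gives a reflection $K\to RK$ onto marked simplicial sets, which is an
entire acyclic cofibration. Cofibrations and weak equivalences of marked simplicial
sets are those of stratified simplicial sets.
\end{definition}

\begin{notation}\label{not:spine}
We write $[n]$ both for the poset $\{0<\dots<n\}$ and for the simplex $\Delta[n]$ whose
nondegenerate thin simplices are those of dimension at least $2$. Thus
$[1]=\Delta[1]$ and $[2]=\Delta^1[2]$, and monotone maps induce stratified morphisms.

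The inclusion of the spine $S:=[0,1]\cup[1,2]\cup[2,3]$ in $[3]$ is an acyclic
cofibration. Indeed, one attaches $[0,1,2]$, $[1,2,3]$ and $[0,1,3]$ along
$\Lambda^1[2]$, then the $3$-simplex along $\Lambda^1[3]$, and a thinness extension
makes $[0,2,3]$ thin.
\end{notation}

\subsection{Gray tensor product}

\begin{definition}[{\cite[Definition 128]{Ver1}}]
The \emph{Gray tensor product} $K\otimes L$ has underlying simplicial set $K\times L$.
An $r$-simplex $(x,y)$ is thin if, for every $0\le p\le r$, one of the faces
$x_{|[0,p]}$ and $y_{|[p,r]}$ is thin.
\end{definition}

This product has unit $[0]$ and is associative: for either bracketing, an $r$-simplex
$(u,x,v)$ of a triple product is thin if and only if
\begin{equation}\label{eq:triple}
\text{for all $0\le p\le q\le r$, one of $u_{|[0,p]}$, $x_{|[p,q]}$, $v_{|[q,r]}$ is thin.}
\end{equation}
For an $r$-simplex $(x,v)$ of $X\otimes[n]$ with $r\geq1$, the definition reduces to
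\begin{equation}\label{eq:thin}
(x,v)\text{ is thin}\iff x\text{ is thin, and }
(\partial_rx\text{ is thin or }v_{r-1}=v_r).
\end{equation}

\begin{theorem}[{\cite{Ver1}, \cite[\S1.2 and Corollary 2.3]{ORV}}]\label{thm:gray}
The functor $\otimes$ preserves weak equivalences in each variable. Moreover, there is
a bifunctor $\boxtimes$, preserving colimits in each variable, with a natural entire
weak equivalence $K\boxtimes L\to K\otimes L$.
\end{theorem}

\begin{lemma}\label{lem:formal}
Let $X$ be a stratified simplicial set.
\begin{enumerate}
\item If one of the regular inclusions $K\subset L$ and $K'\subset L'$ is a weak
equivalence, so is the inclusion
$(K\otimes X\otimes L')\cup(L\otimes X\otimes K')\subset L\otimes X\otimes L'$.
\item For a monomorphism $K\to L$ and any morphism $K\to M$, the comparison map
$(X\otimes L)\amalg_{X\otimes K}(X\otimes M)\to X\otimes(L\amalg_KM)$ is an acyclic
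cofibration. The same holds with $X$ on the right.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Say $K\subset L$ is a weak equivalence. The inclusion of $K\otimes X\otimes L'$ in
the union is a pushout of the acyclic cofibration
$K\otimes X\otimes K'\to L\otimes X\otimes K'$, and we conclude by two out of three.

(2) The map is entire, and its analogue for $\boxtimes$ is an isomorphism. The gluing
lemma shows that it is a weak equivalence.
\end{proof}

\subsection{Suspension and wedges}

\begin{construction}\label{cons:wedge}
For $E\subset K$, we set
\[X\otimes_EK:=(X\otimes K)\amalg_{X\otimes E}E,\]
where $X\otimes E\to E$ is the projection. The \emph{suspension} and the two
\emph{wedges} of \cite{Lou1} are
\begin{gather*}
\Sigma X:=X\otimes_{\partial[1]}[1],\\
\Sigma X\fwedge[1]:=X\otimes_{\{0\}\amalg[1,2]}[2],\qquad
[1]\fwedge\Sigma X:=X\otimes_{[0,1]\amalg\{2\}}[2].
\end{gather*}
The edge $[0,2]$ induces a \emph{whiskering} $\triangledown$ from $\Sigma X$ to each
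wedge.
\end{construction}

In marked simplicial sets, the same definitions are used, with $R$ applied after each
Gray product and each colimit. We work with stratified simplicial sets until corollary
\ref{cor:marked}.

\section{The Gray cylinders of a suspension}

We fix a stratified simplicial set $X$. All the constructions are natural in $X$.

\subsection{Grids}

\begin{construction}
We rename the vertices of $\Sigma X\fwedge[1]$ as $a<b<d$, and those of
$[1]\fwedge\Sigma X$ as $a<c<d$. The factor $X$ is thus collapsed over the vertices
and over the edges $[b,d]$ and $[a,c]$. Let $V_0$ be the union of the two wedges along
the two points $a$ and $d$. We set
\[V^+:=R(\Sigma X\fwedge[1]),\qquad V^-:=R([1]\fwedge\Sigma X),\qquad
V:=V^+\amalg_{\{a\}\amalg\{d\}}V^-.\]
The map $V_0\to V$ is an acyclic cofibration.
\end{construction}

We display a map defined on $[m]\times[n]$ as an array with $m+1$ rows and $n+1$
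columns.

\begin{lemma}\label{lem:array}
Let $\lambda:[m]\times[n]\to\{a<b<d\}$ be a monotone map such that each column takes
values in $\{a\}$ or in $\{b,d\}$. Then
\[(u,x,v)\longmapsto(x,\lambda(u,v))\]
defines a stratified morphism $[m]\otimes X\otimes[n]\to V^+$. Likewise, a monotone map
to $\{a<c<d\}$ such that each column takes values in $\{a,c\}$ or in $\{d\}$ defines a
stratified morphism to $V^-$.
\end{lemma}

\begin{proof}
Let $(u,x,v)$ be a thin $r$-simplex, and view $w:=\lambda(u,v)$ as a word
$w_0\cdots w_r$. The case $p=0$ of \eqref{eq:triple} says that $(x,v)$ is thin. By
\eqref{eq:thin}, the simplex $x$ is thin, and $(x,w)$ is already thin in $X\otimes[2]$
unless $v_{r-1}=v_r$ and $w_{r-1}\ne w_r$. Assume that we are in this situation. Then
$r\ge2$, since for $r=1$ the case $p=q=1$ of \eqref{eq:triple} forces $u_0=u_1$. The
last two letters of $w$ come from the same column, so $w$ ends with $ac$ or with $bd$.

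If $w$ ends with $ac$, the image of $(x,w)$ is an $r$-simplex of the edge $[a,c]$, and
is degenerate.

Otherwise $w=a^kb^{r-k}d$ with $0\le k<r$. Keeping $x$ fixed, we show by induction on
$k$ that $(x,a^kb^{r-k}d)$ is thin in $V^+$. For $k=0$, it is an $r$-simplex of the
edge $[b,d]$, and is degenerate. For $k>0$, consider the $(r+1)$-simplex
\[z:=(\sigma_{k-1}x,\;a^kb^{r-k+1}d),\]
where the degeneracy $\sigma_{k-1}$ repeats the vertex $k-1$. Any face of $z$
containing the vertices $k-1$, $k$ and a later vertex is thin by \eqref{eq:thin}: its
component in $X$ is degenerate, and remains so when the last vertex is removed. Hence
$z$ defines a morphism $\Delta^k[r+1]\to V^+$, and $\partial_{k+1}z$ is thin because
$k+1<r+1$. The face $\partial_{k-1}z=(x,a^{k-1}b^{r-k+1}d)$ is thin in $V^+$ by
induction. By \eqref{eq:rule}, so is $\partial_kz=(x,a^kb^{r-k}d)$.
\end{proof}

\begin{definition}
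The two \emph{halves} of $[1]$ are $\{0\}$ and $\{1\}$, and those of $[3]$ are $[0,1]$
and $[2,3]$. For $m\in\{1,3\}$, let $H_m\subset[m]$ be the disjoint union of the two
halves.

Order the four letters by $a<b<d$ and $a<c<d$. A \emph{pattern} is a monotone map
$\lambda:[m]\times[n]\to\{a,b,c,d\}$, with $m,n\in\{1,3\}$, whose four quarters take
values in
\[\begin{pmatrix}\{a\}&\{b,d\}\\ \{a,c\}&\{d\}\end{pmatrix}.\]
\end{definition}

\begin{construction}\label{cons:grid}
Let $\lambda$ be a pattern. The \emph{border} of the grid $[m]\otimes X\otimes[n]$ is
the union of its upper, lower, left and right halves:
\[B_{m,n}:=(H_m\otimes X\otimes[n])\cup([m]\otimes X\otimes H_n).\]
Applied to the restrictions of $\lambda$, lemma \ref{lem:array} maps the upper and right
halves to $V^+$, and the lower and left halves to $V^-$. These four maps agree in $V$
on their overlaps, which are the quarters. Indeed, the upper left quarter goes to the
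point $a$, the lower right one goes to the point $d$, and on each of the other two the
maps are given by the same formula in the same wedge. We obtain a morphism
$B_{m,n}\to V$, and define $G(\lambda)$ by the pushout
\[\begin{tikzcd}
B_{m,n} \arrow[r,hook] \arrow[d] & {[m]\otimes X\otimes[n]} \arrow[d]\\
V \arrow[r,hook] & G(\lambda).
\end{tikzcd}\]

Let $f:[m']\to[m]$ and $g:[n']\to[n]$ be monotone maps sending each half into the
corresponding half. Then $\lambda_{f,g}:=\lambda\circ(f\times g)$ is a pattern, and
$f\otimes X\otimes g$ induces a morphism under $V$
\[(f,g):G(\lambda_{f,g})\to G(\lambda),\]
compatibly with composition. The preimage of the border under $f\otimes X\otimes g$ is
the border, so $(f,g)$ is a cofibration when $f$ and $g$ are injective.

Besides the identities, written $1$, we use three such maps: the inner edge
$i:[1]\to[3]$ with image $\{1,2\}$, the outer edge $o:[1]\to[3]$ with image $\{0,3\}$,
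and their common retraction $s:[3]\to[1]$. For instance, $\lambda_{i,1}$ consists of the
two inner rows of $\lambda$, and $\lambda_{1,s}$ is $\lambda$ with each column doubled.
\end{construction}

\begin{lemma}\label{lem:inner}
If $\lambda$ has four columns, $(1,i):G(\lambda_{1,i})\to G(\lambda)$ is an acyclic
cofibration. If $\lambda$ has four rows, so is $(i,1):G(\lambda_{i,1})\to G(\lambda)$.
\end{lemma}

\begin{proof}
The subgrid $[m]\otimes X\otimes[1,2]$ meets $B_{m,3}$ in its own border. Hence $(1,i)$
is a pushout of the inclusion of
\[B_{m,3}\cup([m]\otimes X\otimes[1,2])
=(H_m\otimes X\otimes[3])\cup([m]\otimes X\otimes S)\]
in $[m]\otimes X\otimes[3]$. This inclusion is acyclic by \ref{not:spine} and lemma
\ref{lem:formal}(1). For rows, the union is
$(S\otimes X\otimes[n])\cup([3]\otimes X\otimes H_n)$, and the same lemma applies.
\end{proof}

\subsection{Folding and unfolding}

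\begin{definition}
For a pattern $\lambda$ with four columns, respectively four rows, we define in the
homotopy category the \emph{horizontal} and \emph{vertical composites}
\begin{align*}
\hor(\lambda)&:=(1,i)^{-1}(1,o):G(\lambda_{1,o})\to G(\lambda_{1,i}),\\
\ver(\lambda)&:=(i,1)^{-1}(o,1):G(\lambda_{o,1})\to G(\lambda_{i,1}).
\end{align*}
\end{definition}

They satisfy unit and interchange laws.

\begin{lemma}\label{lem:laws}
For a $2\times2$ pattern $\lambda$, the maps $\hor(\lambda_{1,s})$ and
$\ver(\lambda_{s,1})$ are the identity of $G(\lambda)$. For a $4\times4$ pattern
$\lambda$, we have
\[\hor(\lambda_{i,1})\ver(\lambda_{1,o})=\ver(\lambda_{1,i})\hor(\lambda_{o,1}).\]
\end{lemma}

\begin{proof}
The first assertion follows from $si=so=1$. For the second one, we compose with the
isomorphism $(i,i)=(i,1)(1,i)=(1,i)(i,1)$ from $G(\lambda_{i,i})$ to $G(\lambda)$:
\begin{align*}
(i,i)\hor(\lambda_{i,1})\ver(\lambda_{1,o})&=(i,o)\ver(\lambda_{1,o})=(o,o),\\
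(i,i)\ver(\lambda_{1,i})\hor(\lambda_{o,1})&=(o,i)\hor(\lambda_{o,1})=(o,o).\qedhere
\end{align*}
\end{proof}

\begin{definition}
The \emph{square}, \emph{globe}, \emph{folding} and \emph{unfolding} patterns are
\[
\kappa:=\begin{pmatrix}a&b\\c&d\end{pmatrix},\quad
\gamma:=\begin{pmatrix}a&d\\a&d\end{pmatrix},\quad
\varphi:=\begin{pmatrix}a&a&b&d\\a&c&d&d\end{pmatrix},\quad
\psi:=\begin{pmatrix}a&b\\a&d\\a&d\\c&d\end{pmatrix}.
\]
We have $\varphi_{1,i}=\psi_{o,1}=\kappa$ and $\varphi_{1,o}=\psi_{i,1}=\gamma$.
\end{definition}

\begin{prop}\label{prop:fold}
Both maps
\[G(\kappa)\xrightarrow{(1,i)}G(\varphi)\xleftarrow{(1,o)}G(\gamma)\]
are acyclic cofibrations.
\end{prop}

\begin{proof}
They are cofibrations, and the first one is acyclic by lemma \ref{lem:inner}. A map
that is invertible in the homotopy category is a weak equivalence, so it remains to
invert $\hor(\varphi):G(\gamma)\to G(\kappa)$. Consider the patterns
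\[
\lambda:=\begin{pmatrix}a&a&b&b\\a&a&b&d\\a&c&d&d\\c&c&d&d\end{pmatrix},\qquad
\mu:=\begin{pmatrix}a&a&b&d\\a&a&d&d\\a&a&d&d\\a&c&d&d\end{pmatrix}.
\]
Their inner and outer rows and columns are
\begin{align*}
\lambda_{i,1}&=\varphi,&\lambda_{1,o}&=\psi,&
\lambda_{1,i}&=\kappa_{s,1},&\lambda_{o,1}&=\kappa_{1,s},\\
\mu_{i,1}&=\gamma_{1,s},&\mu_{1,o}&=\gamma_{s,1},&
\mu_{1,i}&=\psi,&\mu_{o,1}&=\varphi.
\end{align*}
Lemma \ref{lem:laws} gives $\hor(\varphi)\ver(\psi)=\id$ from the first line, and
$\id=\ver(\psi)\hor(\varphi)$ from the second.
\end{proof}

\subsection{Formulas for the two cylinders}

It remains to recognise the two ends of this cospan. Let $W(X)$ and $W'(X)$ be the
colimits of \eqref{eq:left} and \eqref{eq:right}, and set
\[C(X):=([1]\otimes X\otimes[1])\amalg_{[1]\otimes X\otimes\partial[1]}
([1]\otimes\partial[1]).\]

\begin{prop}\label{prop:left}
There are acyclic cofibrations, natural in $X$,
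\[[1]\otimes\Sigma X\longleftarrow C(X)\longrightarrow G(\varphi)\longleftarrow W(X).\]
\end{prop}

\begin{proof}
The first map is given by lemma \ref{lem:formal}(2).

For a $2\times2$ pattern, the attaching map $B_{1,1}\to V$ factors through $V_0$. Indeed,
on the upper and lower sides it is induced by an edge $[1]\to[2]$, and on the left and
right sides it is the projection $[1]\otimes X\to[1]$ followed by an edge of $V_0$. Let
$G_0(\kappa)$ and $G_0(\gamma)$ be the pushouts formed with $V_0$ in place of $V$. Their
maps to $G(\kappa)$ and $G(\gamma)$ are pushouts of $V_0\to V$, hence acyclic
cofibrations.

For $\gamma$, the left and right sides of $[1]\otimes X\otimes[1]$ are collapsed to $a$
and $d$, which yields $\Sigma([1]\otimes X)$. The upper and lower sides are glued along
the whiskerings to $\Sigma X\fwedge[1]$ and $[1]\fwedge\Sigma X$. Thus
$G_0(\gamma)=W(X)$.

For $\kappa$, the left and right sides are projected onto $[a,c]$ and $[b,d]$, which
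yields $C(X)$. The upper and lower sides are identified with the copies of $\Sigma X$
over $[a,b]$ and $[c,d]$. Thus $G_0(\kappa)$ is obtained from $C(X)$ by attaching two
copies of $X\otimes[2]$ along $X\otimes\Lambda^1[2]$, one over $[a,b]\cup[b,d]$ and one
over $[a,c]\cup[c,d]$. So $C(X)\to G_0(\kappa)$ is an acyclic cofibration.

We conclude by composing with the maps of proposition \ref{prop:fold}.
\end{proof}

The other formula follows from the case $X=[0]$ of this one.

\begin{prop}\label{prop:right}
There is a zigzag of acyclic cofibrations between $(\Sigma X)\otimes[1]$ and $W'(X)$,
natural in $X$.
\end{prop}

\begin{proof}
Applied to the point, proposition \ref{prop:left} gives acyclic cofibrations
$[1]\otimes[1]\to P\leftarrow W([0])$. By construction, they are maps under
$E:=\partial[1]\otimes[1]=[a,b]\amalg[c,d]$. For a map $K\to L$ under $E$, the map
$X\otimes_EK\to X\otimes_EL$ is a pushout of $X\otimes K\to X\otimes L$. We therefore
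have acyclic cofibrations
\[(\Sigma X)\otimes[1]\longleftarrow X\otimes_E([1]\otimes[1])\longrightarrow
X\otimes_EP\longleftarrow X\otimes_EW([0]),\]
the first one being given by lemma \ref{lem:formal}(2).

Now $W([0])$ is obtained from the union $T$ of the thin triangles $[a,b,d]$ and
$[a,c,d]$ at $a$ and $d$ by attaching $[1]\otimes[1]$ along its border $B$. Lemma
\ref{lem:formal}(2), followed by a pushout along $X\otimes E\to E$, gives an acyclic
cofibration
\[(X\otimes[1]\otimes[1])\amalg_{X\otimes B}(X\otimes_ET)\longrightarrow
X\otimes_EW([0]).\]
In $X\otimes_ET$, the triangle $[a,b,d]$ gives $[1]\fwedge\Sigma X$ and the triangle
$[a,c,d]$ gives $\Sigma X\fwedge[1]$. The attaching map collapses
$X\otimes[1]\otimes\{0\}$ to $a$ and $X\otimes[1]\otimes\{1\}$ to $d$. It sends
$X\otimes\{0\}\otimes[1]$ and $X\otimes\{1\}\otimes[1]$ to these two wedges, in this
order, by the whiskerings. The domain is therefore $W'(X)$.
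\end{proof}

\begin{cor}\label{cor:marked}
Both formulas hold in marked simplicial sets.
\end{cor}

\begin{proof}
Each side of each formula is built from $X$ by finitely many Gray products and pushouts
along monomorphisms, and its marked version is obtained by applying $R$ after each
step. By theorem \ref{thm:gray} and the gluing lemma, the natural entire map from the
stratified version to the marked one is a weak equivalence. We add these maps at both
ends of the zigzags of propositions \ref{prop:left} and \ref{prop:right}, and apply
$R$. This functor preserves acyclic cofibrations, because its unit is an entire weak
equivalence, and it does not change the marked objects at the ends.
\end{proof}

\end{document}
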